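\documentclass[12pt,a4paper,abstract=true]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{properties}[thm]{Properties}
\numberwithin{equation}{section}

\begin{document}

\title{Low degree cohomology and exotic group C*-algebras via twisted regular representations}
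\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of a theorem of Antonini, Buss, Engel and Siebenand: a $K$-homology class detected by products of cohomology classes of degree at most two has non-zero index in the group C*-algebra of every exact correspondence crossed product functor. The functor enters through a single inequality, which bounds norms in twisted regular representations by the exotic norm as the twist tends to zero. The proof works for all discrete groups, so finite presentation is no longer needed.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin by recalling the theorem to be reproved. For a discrete group $G$ let $K_*(BG)$ be the compactly supported $K$-homology of its classifying space, with Chern character $\ch\colon K_*(BG)\to H_*(BG;\IQ)$. Write $\Lambda^*(G)$ for the subring of $H^*(BG;\IQ)$ generated in degrees at most two. Finally, let $C^*_\epsilon G$ be the group C*-algebra of the minimal exact correspondence crossed product functor \cite{BGW,BEWa}.

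\begin{thmintro}[{\cite[Thm.~B]{ABES}}]\label{thm_ABES}
Suppose that $G$ is finitely presented and that $h\in K_*(BG)$ pairs non-trivially, through $\ch$, with an element of $\Lambda^*(G)$.

Then the assembly map sends $h$ to a non-zero element of $K_*(C^*_\epsilon G)\otimes\IR$.
\end{thmintro}

This is a case of the strong Novikov conjecture. Homotopy invariance of the corresponding higher signatures is due to Connes--Gromov--Moscovici \cite{CGM} and to Mathai \cite{Mathai}, and Hanke and Schick \cite{HS} proved the statement for $C^*_{\max}G$. The interest of the smaller algebra $C^*_\epsilon G$ is that its $K$-theory is the target of the reformulated Baum--Connes conjecture.

Hanke and Schick detect the index by a homomorphism $\phi$ from $C^*_{\max}G$ to a sequence algebra $Q$. The proof in \cite{ABES}, which is the only earlier proof of Theorem~\ref{thm_ABES} known to us, keeps $\phi$ on the maximal algebra. It reaches that algebra by an exotic Fell absorption principle, tensors the whole construction with the exotic group algebra, and compares two traces on almost projections. We show that these steps can be left out, because a homomorphism $\phi$ of this kind \emph{already factors through} $C^*_\epsilon G$. This gives the following statement, which contains Theorem~\ref{thm_ABES} and its version in \cite{ABES} for other functors.

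\begin{thmintro}\label{thm_main}
Let $G$ be any discrete group and $-\rtimes_\mu G$ an exact correspondence crossed product functor. Suppose that $h\in K_*(BG)$ and $c\in\Lambda^*(G)$ satisfy $\langle c,\ch(h)\rangle\neq0$.

Then the assembly map sends $h$ to a non-zero element of $K_*(C^*_\mu G)\otimes\IR$.
\end{thmintro}

The conclusion passes to every completion of $\IC G$ that maps onto $C^*_\mu G$. For the reduced algebra, on the other hand, a recent preprint \cite[Thm.~1.1]{OAI} gives a finitely generated group and a class detected in degree two whose index is zero. Granting that result, which we have not verified and do not use in any proof, Theorem~\ref{thm_main} shows that $C^*_\epsilon G\neq C^*_rG$ for this group. Whether the two algebras always agree was left open in \cite{ABES} and in the erratum to \cite{BEWb}. Theorem~\ref{thm_ABES} does not suffice here, since the group is not asserted to be finitely presented.

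The factorisation of $\phi$ comes from the following estimate, proved in Section~\ref{sec_exotic}. Nothing else about $-\rtimes_\mu G$ is used afterwards.

\begin{thmintro}\label{thm_norm}
Let $-\rtimes_\mu G$ be an exact correspondence crossed product functor and $\omega$ a normalised real $2$-cocycle on $G$. Denote by $\lambda_t$ the regular representation of $G$ twisted by $\exp(2\pi it\omega)$.

Then every $x=\sum x_g\,g\in\IC G$ satisfies
\[
\limsup_{t\to0}\Big\|\sum x_g\lambda_t(g)\Big\|\le\|x\|_{C^*_\mu G}\,.
\]
\end{thmintro}

The ingredients of the estimate are classical. We trade the cocycle for an action on the compact operators, as Packer and Raeburn do \cite{PR}, and let this action vary over an interval, as in \cite{ELPW}. Upper semicontinuity of norms in such families goes back to Rieffel \cite{Rieffel} for maximal crossed products and to Kirchberg--Wassermann \cite{KW} for exact groups.

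In Section~\ref{sec_application} we deduce Theorem~\ref{thm_main} by the strategy of Hanke and Schick \cite{HS}: the sequence algebra, the polynomial with infinitely many zeros and the final reductions are theirs. Their holonomy algebras and infinite product of bundles are replaced by one formula for transition functions. Twisted group algebras were brought to this problem in \cite{Mathai}; see also \cite{AW}. The sequence $(\lambda_{1/n})_n$ and Chern classes of projective almost representations are studied by Dadarlat and Glebe \cite{DGa,DGb}. We use no lemma of \cite{ABES} or \cite{HS}. The standard facts that we take from index theory are listed in Section~\ref{subsec_index}.

\section{Exotic crossed products and cocycle twists}\label{sec_exotic}

Let $G$ be a discrete group with identity $e$. For a $G$-C*-algebra $(A,\beta)$, the algebraic crossed product $A\rtimes_{\alg}G$ consists of the finite sums $\sum a_gU_g$, where $U_ga=\beta_g(a)U_g$.

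\begin{defn}\label{defn_functor}
A \emph{crossed product functor} assigns to each $A$ a completion $A\rtimes_\mu G$ of $A\rtimes_{\alg}G$, in a C*-norm between the reduced and the maximal one, so that
\begin{equation}\label{eq_functor}
\sum a_gU_g\mapsto\sum\varphi(a_g)U_g
\end{equation}
is continuous for every equivariant $*$-homomorphism $\varphi$. We put $C^*_\mu G=\IC\rtimes_\mu G$. The functor is called
\begin{enumerate}
\item \emph{exact} if it preserves short exact sequences, and
\item a \emph{correspondence functor} if \eqref{eq_functor} extends to a completely positive map for every equivariant completely positive map $\varphi$.
\end{enumerate}
\end{defn}

The second condition is the definition used in \cite{ABES}; equivalent ones are given in \cite[Thm.~4.9]{BEWa}. If $\varphi$ is a completely positive contraction, then so is the extension. Indeed, its norm can be computed on an approximate unit, which we may take from $A$.

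\subsection{Twisted regular representations}\label{subsec_twisted}

Every class in $H^2(BG;\IR)$ is represented by a \emph{normalised real $2$-cocycle}, that is, by a function $\omega\colon G\times G\to\IR$ with
\begin{equation}\label{eq_cocycle}
\omega(g,s)+\omega(gs,y)=\omega(g,sy)+\omega(s,y)\,,\qquad\omega(g,e)=\omega(e,g)=0\,.
\end{equation}
For $t\in\IR$ put $\sigma_t=\exp(2\pi it\omega)$ and define unitaries on $\ell^2G$ by $\lambda_t(g)\delta_s=\sigma_t(g,s)\delta_{gs}$. By \eqref{eq_cocycle},
\begin{equation}\label{eq_projective}
\lambda_t(g)\lambda_t(s)=\sigma_t(g,s)\lambda_t(gs)\,,\qquad\lambda_t(e)=1\,,\qquad\lambda_t(g)\delta_e=\delta_g\,.
\end{equation}
We extend $\lambda_t$ linearly to $\IC G$. The closure $B_t$ of its image is a unital C*-algebra, and the vector state $\tau_t$ of $\delta_e$ is a trace on it: the state vanishes on $\lambda_t(g)\lambda_t(s)$ unless $s=g^{-1}$, and in that case the two factors commute.

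\subsection{The norm estimate for exact correspondence functors}

\begin{proof}[Proof of Theorem~\ref{thm_norm}]
Let $\cK$ be the compact operators on $\ell^2G$, with matrix units $E_{s,y}$. Scalars cancel under conjugation, so $\beta^t_g=\Ad\lambda_{-t}(g)$ is an action of $G$ on $\cK$. We write $\cK_t$ for $\cK$ with this action. The sum
\[
\hat x=\sum x_gE_{e,g}U_g
\]
defines an element of $\cK_t\rtimes_{\alg}G$ for every $t$. We shall prove, from left to right, that
\[
\limsup_{t\to0}\|\lambda_t(x)\|
\;\le\;\limsup_{t\to0}\|\hat x\|_{\cK_t\rtimes_rG}
\;\le\;\|\hat x\|_{\cK_0\rtimes_\mu G}
\;\le\;\|x\|_{C^*_\mu G}\,.
\]

\emph{Step 1: the regular representation.} Fix $t$ and put $u=\lambda_{-t}$. The algebra $\cK_t\rtimes_rG$ acts on $\ell^2G\otimes\ell^2G$ by
\[
aU_g(\xi\otimes\delta_s)=u(gs)^*a\,u(gs)\xi\otimes\delta_{gs}\,.
\]
The vectors $\zeta_s=u(s)^*\delta_e\otimes\delta_s$ are orthonormal. From \eqref{eq_projective} we get $u(gs)u(s)^*\delta_e=\sigma_t(g,s)\delta_g$, and hence $E_{e,g}U_g\,\zeta_s=\sigma_t(g,s)\zeta_{gs}$. So $\hat x$ acts on the closed span of these vectors as $\lambda_t(x)$.

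\emph{Step 2: exactness.} The formula $\beta^t_g(E_{s,y})=\sigma_{-t}(g,s)\sigma_t(g,y)E_{gs,gy}$ shows that $\beta^t_g$ is point-norm continuous in $t$. Thus $G$ acts on $A=C([-1,1],\cK)$, with equivariant evaluation maps $A\to\cK_t$. They induce $*$-homomorphisms $\pi_t\colon A\rtimes_\mu G\to\cK_t\rtimes_rG$, and
\[
N(b)=\limsup_{t\to0}\|\pi_t(b)\|
\]
is a seminorm on $A\rtimes_\mu G$ with $N(b)\le\|b\|$. Let $I\subset A$ be the ideal of functions vanishing at $0$. Since $\|\pi_t(aU_g)\|\le\|a(t)\|$, the seminorm $N$ vanishes on the closure of $I\rtimes_{\alg}G$. By exactness this closure is the kernel of the quotient map $A\rtimes_\mu G\to\cK_0\rtimes_\mu G$. Therefore $N(b)$ is at most the norm of the image of $b$ in $\cK_0\rtimes_\mu G$. Apply this to $b=\hat x$, with the $E_{e,g}$ regarded as constant functions.

\emph{Step 3: the correspondence property.} Add a fixed point $*$ to the left $G$-set $G$, and let $\cK'$ be the $G$-algebra of compact operators on $\ell^2(G\sqcup\{*\})$. The $*$-homomorphism $\IC\to\cK'$, $1\mapsto E_{*,*}$, is equivariant, so $\sum x_gE_{*,*}U_g$ has norm at most $\|x\|_{C^*_\mu G}$ in $\cK'\rtimes_\mu G$. The same bound then holds for
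\[
E_{e,*}\Big(\sum x_gE_{*,*}U_g\Big)E_{*,e}=\sum x_gE_{e,g}U_g\,.
\]
Compression to $\ell^2G$ is an equivariant completely positive contraction $\cK'\to\cK_0$, and the induced contraction of crossed products sends this element to $\hat x$.
\end{proof}

\begin{rem}
The correspondence property may be replaced by Morita compatibility as defined in \cite{BGW}. For this, run the proof on $\ell^2G\otimes\ell^2\IN$, with $\lambda_{-t}(g)\otimes1$ and $E_{e,g}\otimes p$ for a rank one projection $p$. Steps 1 and 2 are unaffected. Step 3 becomes the observation that the untwisting isomorphism of \cite{BGW} carries $\hat x$ to $x\otimes E_{e,e}\otimes p$. So Theorems~\ref{thm_main} and~\ref{thm_norm} also hold for the original functor of Baum, Guentner and Willett.
\end{rem}

\subsection{Factoring through the exotic group algebra}\label{subsec_factor}

Let $\Gamma$ be a discrete group with a normalised real $2$-cocycle $\omega$, and form $\lambda_t$, $B_t$ and $\tau_t$ for $\Gamma$ as in Section~\ref{subsec_twisted}. Consider the C*-algebras of bounded sequences and of null sequences, and their quotient:
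\[
D=\prod_{n\ge1}B_{1/n}\,,\qquad J=\bigoplus_{n\ge1}B_{1/n}\,,\qquad q\colon D\to Q=D/J\,.
\]
The unitaries $v_g=(\lambda_{1/n}(g))_n$ and the central self-adjoint element $T=(1/n)_n$ of $D$ satisfy
\begin{equation}\label{eq_v}
v_gv_s=\exp\big(2\pi i\,\omega(g,s)T\big)\,v_{gs}\,.
\end{equation}
Since $T\in J$, the map $g\mapsto q(v_g)$ is a unitary representation. It defines a unital $*$-homomorphism
\[
\phi\colon C^*_{\max}\Gamma\to Q\,.
\]
We need two choices of $\Gamma$, one for each parity in $K$-homology: $\Gamma=G$ and $\Gamma=G\times\IZ$. In the second case $C^*_\mu\Gamma$ is just an abbreviation for $C^*_\mu G\otimes C^*\IZ$.

\begin{cor}\label{cor_factor}
Let $-\rtimes_\mu G$ be an exact correspondence crossed product functor, and let $\Gamma$ be $G$ or $G\times\IZ$. Then $\phi$ factors through $C^*_\mu\Gamma$, for every $\omega$.
\end{cor}

\begin{proof}
We have $\|\phi(x)\|=\limsup_n\|\lambda_{1/n}(x)\|$ for $x\in\IC\Gamma$, so the case $\Gamma=G$ is Theorem~\ref{thm_norm}.

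Let $\Gamma=G\times\IZ$. For each $k\in\IZ$, the unitary $\ell^2G\to\ell^2(G\times\{k\})$, $\delta_s\mapsto\lambda_t(s)\delta_{(e,k)}$, intertwines the twisted regular representation of $G$ with $\lambda_t|_G$, by \eqref{eq_projective}. Thus $\lambda_t|_G$ is a multiple of that representation, and Theorem~\ref{thm_norm} extends $\phi|_{\IC G}$ to $C^*_\mu G$. The extension commutes with $\phi|_{C^*\IZ}$. As $C^*\IZ$ is nuclear, the two maps combine to a $*$-homomorphism on $C^*_\mu G\otimes C^*\IZ$.
\end{proof}

\section{Application to the strong Novikov conjecture}\label{sec_application}

After fixing the index theory in Section~\ref{subsec_index}, we show in Section~\ref{subsec_bundle} that $\phi$ detects the powers of the class of $\omega$. Theorem~\ref{thm_main} follows in Section~\ref{subsec_proof}.

\subsection{The index pairing}\label{subsec_index}

Let $\Gamma$ be a discrete group. By \cite{BD,BHS}, every $h\in K_0(B\Gamma)$ has the form $f_*m$. Here $f\colon M\to B\Gamma$ is a continuous map on a closed even-dimensional spin$^c$ manifold, and $m\in K_0(M)$ is the class of a twisted Dirac operator. No condition on the fundamental group of $M$ is imposed.

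Fix a finite good cover $(V_j)$ of $M$. The principal $\Gamma$-bundle classified by $f$ has constant transition functions $g_{jk}\in\Gamma$, with $g_{jk}g_{kl}=g_{jl}$ on non-empty triple intersections. More generally, let $B$ be a unital C*-algebra and let $w_{jk}$ be smooth functions from $V_j\cap V_k$ to its unitary group, with $w_{jk}w_{kl}=w_{jl}$. They define a bundle $W$ of free Hilbert $B$-modules of rank one, whose sections are the families $\xi_j\colon V_j\to B$ with $\xi_j=w_{jk}\xi_k$. Twisting the Dirac operator further by $W$ gives the Mishchenko--Fomenko index $\ind(W)=\langle[W],m\rangle\in K_0(B)$.

\begin{properties}\label{properties}
We use the following standard facts.
\begin{enumerate}
\item\label{prop_natural} If $\psi\colon B\to B'$ is a unital $*$-homomorphism, then $\psi_*\ind(W)$ is the index of the bundle with transition functions $\psi\circ w_{jk}$.
\item\label{prop_assembly} The assembly map $\alpha\colon K_*(B\Gamma)\to K_*(C^*_{\max}\Gamma)$ sends $h$ to the index of the Mishchenko bundle, which has transition functions $g_{jk}\in C^*_{\max}\Gamma$. The map $\alpha$ respects exterior products, since the Mishchenko bundle of a product of groups is the exterior product of those of the factors. The assembly map $\alpha_\mu$ is $\alpha$ followed by the map induced by $C^*_{\max}\Gamma\to C^*_\mu\Gamma$.
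\item\label{prop_index} If $\tau$ is a tracial state on $B$ and $\Omega$ is the curvature of a $B$-linear connection on $W$, then by \cite[Thm.~6.9]{Schick}
\[
\tau_*\ind(W)=\Big\langle\big[\tau\big(\exp(\tfrac{i}{2\pi}\Omega)\big)\big],\,\ch(m)\Big\rangle\,.
\]
\end{enumerate}
\end{properties}

\subsection{Classes of degree 2 give bundles with central curvature}\label{subsec_bundle}

We keep the notation of Section~\ref{subsec_factor} and let $c\in H^2(B\Gamma;\IR)$ be the class of $\omega$.

\begin{prop}\label{prop_detect}
If $h\in K_0(B\Gamma)$ satisfies $\phi_*\alpha(h)=0$, then $\langle c^\nu,\ch(h)\rangle=0$ for all $\nu\ge0$.
\end{prop}

\begin{proof}
Represent $h$ as in Section~\ref{subsec_index}. The \v Cech cocycle $\omega_{jkl}=\omega(g_{jk},g_{kl})$ represents $f^*c$, because the $g_{jk}$ describe $f$, up to homotopy, as a simplicial map from the nerve of the cover to the bar construction. Choose a smooth partition of unity $(\rho_p)$ subordinate to the cover and put
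\[
\theta_{jk}=\sum_p\rho_p\,\omega_{pjk}\quad\text{on }V_j\cap V_k\,,\qquad
\eta_j=\sum_p\rho_p\,d\theta_{pj}\quad\text{on }V_j\,.
\]
The cocycle identity \eqref{eq_cocycle} gives the first of the relations
\begin{equation}\label{eq_zigzag}
\theta_{jk}+\theta_{kl}-\theta_{jl}=\omega_{jkl}\,,\qquad\eta_k-\eta_j=d\theta_{jk}\,,
\end{equation}
and the second follows by differentiating the first. Hence the forms $d\eta_j$ glue to a closed $2$-form $\kappa$ on $M$. This is the usual passage from \v Cech to de Rham cohomology \cite[\S\S8--9]{BT}, so $[\kappa]=\pm f^*c$, with a sign that depends only on conventions.

Now define smooth functions with values in the unitary group of $D$ by
\[
w_{jk}=\exp(-2\pi i\,\theta_{jk}T)\,v_{g_{jk}}\,.
\]
By \eqref{eq_v} and \eqref{eq_zigzag} we have $w_{jk}w_{kl}=w_{jl}$. Let $W$ be the resulting bundle. Since $T$ is central and $dw_{jk}=-2\pi iT(\eta_k-\eta_j)w_{jk}$, the local operators $d-2\pi iT\eta_j$ define a $D$-linear connection on $W$. Its curvature is $-2\pi iT\kappa$. Let $\operatorname{tr}_n$ be the trace $\tau_{1/n}$ applied to the $n$-th coordinate of $D$. That coordinate of $T$ is $1/n$, so Property~\ref{properties}.\ref{prop_index} yields
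\begin{equation}\label{eq_polynomial}
(\operatorname{tr}_n)_*\ind(W)=P(1/n)\,,\qquad\text{where}\quad
P(t)=\sum_{\nu\ge0}\frac{(\pm t)^\nu}{\nu!}\,\langle c^\nu,\ch(h)\rangle\,.
\end{equation}
Only finitely many terms are non-zero, so $P$ is a polynomial.

On the other hand, $q(T)=0$ implies $q\circ w_{jk}=\phi(g_{jk})$. Properties~\ref{properties}.\ref{prop_natural} and~\ref{properties}.\ref{prop_assembly} give
\[
q_*\ind(W)=\phi_*\alpha(h)=0\,.
\]
Thus $\ind(W)$ comes from $K_0(J)$, which is the algebraic direct sum of the groups $K_0(B_{1/n})$. The left hand side of \eqref{eq_polynomial} therefore vanishes for all large $n$, and so $P=0$.
\end{proof}

\subsection{Incorporating the norm estimate}\label{subsec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $\alpha_\mu(h)$ vanishes in $K_*(C^*_\mu G)\otimes\IR$, which means that it is torsion. We must show that $\ch(h)$ annihilates $\Lambda^*(G)$. Passing to a multiple of $h$ and then to its two graded components, we may assume that $\alpha_\mu(h)=0$ and that $h$ is even or odd.

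If $h$ is even, put $\Gamma=G$ and $h'=h$. If $h$ is odd, put $\Gamma=G\times\IZ$ and $h'=h\times[S^1]$. In both cases $h'\in K_0(B\Gamma)$ and $\alpha_\mu(h')=0$ in $K_0(C^*_\mu\Gamma)$; in the odd case this element is the exterior product of $\alpha_\mu(h)$ with $\alpha([S^1])$. By Corollary~\ref{cor_factor}, $\phi_*\alpha(h')=0$ for every choice of $\omega$. Proposition~\ref{prop_detect} now gives
\[
\langle c^\nu,\ch(h')\rangle=0\qquad\text{for all }c\in H^2(B\Gamma;\IR)\text{ and all }\nu\ge0\,.
\]
Substituting $c=t_1c_1+\dots+t_\nu c_\nu$ and taking the coefficient of $t_1\cdots t_\nu$, we find that $\ch(h')$ annihilates all products of classes of degree two, the empty product included. Such products span the even part of $\Lambda^*(\Gamma)$, since the factors of degree one in an even monomial can be grouped in pairs. As $\ch(h')$ is even, it annihilates all of $\Lambda^*(\Gamma)$.

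For even $h$ this is the claim. For odd $h$, let $z\in H^1(S^1;\IZ)$ be a generator. If $c\in\Lambda^*(G)$, then $c\times z\in\Lambda^*(\Gamma)$, and $\langle c,\ch(h)\rangle=\pm\langle c\times z,\ch(h')\rangle=0$.
\end{proof}

\end{document}
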